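# Dynamic Programs without History: Reachability and Monadic Second-Order Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dynamic program keeps a query result up to date under insertions and deletions of tuples, using auxiliary relations that are updated by first-order formulas. It is *history independent* if these relations are determined by the current input. The known programs for directed reachability and for monadic second-order (MSO) queries on graphs of bounded treewidth depend on the order of the modifications.

This paper removes that dependence. On ordered databases, reachability in arbitrary directed graphs and the rank of a matrix have history independent programs. Without any order, the same holds for reachability in graphs of bounded directed treewidth and for all MSO queries on structures of bounded treewidth. The last program needs no promise on the treewidth. We also show that a built-in order makes history independence undecidable for programs with unary input.

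## 1 Introduction

When a database changes by one tuple, a stored query result should be repaired rather than recomputed. Patnaik and Immerman [PI97] and Dong and Su [DS95] asked when first-order logic, and thus the relational algebra, suffices for the repair. A *dynamic program* may store auxiliary relations for this purpose. The queries maintainable in this way form the class DynFO.

Auxiliary relations are easiest to understand if they are views, that is, results of queries on the input. Such programs are called *memoryless* [PI97], *deterministic* [DS97] or *history independent*. Their states can be specified without reference to a run, and they can start from any database on which the views have been computed. Schwentick, Vortmeier and Zeume [SVZ15] identified history independence as the most tractable of the properties in their study of static analysis. It is also one of the few restrictions under which lower bounds are known for first-order updates with auxiliary relations of arbitrary arity [DS97].

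It is therefore natural to ask how much of DynFO survives this restriction. Reachability has history independent programs on acyclic graphs [DS95] and on undirected graphs [GS12]. For general directed graphs it has one if updates may count [Hes03].

Two central later results, however, rely on history. The first-order program for directed reachability [DKMSZ18] orders the elements by their first appearance and stores bases chosen during the run. The program for MSO on bounded treewidth [DMSVZ19] repeatedly takes a snapshot of the input and computes a tree decomposition of it in the background. To our knowledge, no history independent first-order program was known for either problem.

Table 1 lists our results.

| Query | Inputs | Built-in order | Result |
|---|---|---|---|
| Reachability | all directed graphs | yes | Theorem 4.1 |
| Matrix rank | all 0/1-matrices | yes | Theorem 4.1 |
| Reachability | bounded directed treewidth | no | Theorem 5.1 |
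| "Treewidth ≤ k and φ", for φ in MSO | all structures | no | Theorem 6.1 |

*Table 1. Queries for which we give history independent DynFO-programs.*

For Theorem 4.1 we follow [DKMSZ18, DMVZ18] in reducing reachability to linear algebra modulo small primes. Bases for dynamic rank computation go back to [FF09], and the incremental construction of arithmetic to [Ete98]. We add two ingredients. The first is that the reduced echelon form of a suitable subspace, which is canonical, has first-order updates. The second is a way to introduce new primes without a clock: each prime is responsible for a prefix of the edge list, whose length depends only on the current number of edges.

For Theorems 5.1 and 6.1 we store information about *all* small separators. A modification makes a separator slightly too large. The update formula then guesses boundedly many further elements that split the problem into stored parts. This avoids both the snapshots of [DMSVZ19] and the fixed supergraph of [BJM17].

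We do not settle reachability in arbitrary directed graphs *without* an order, and we prove no new lower bounds for DynFO.

**Outline.** Sections 2 and 3 fix notation and the setting. Section 4 treats ordered databases, including the consequence for static analysis. Sections 5 and 6 treat reachability and MSO without an order. Section 7 concludes.

## 2 Preliminaries

Structures are finite and relational, and input relations have positive arity. The *Gaifman graph* of a structure joins two distinct elements if they occur in a common tuple. Connectivity, components and treewidth of a structure refer to this graph. For a set $C$ of elements, $N(C)$ is the set of its neighbours outside $C$. We sometimes identify a tuple with the set of its entries.

The *$q$-type* of a structure with a distinguished tuple is the set of MSO formulas of quantifier depth at most $q$ that the tuple satisfies. For a fixed schema and tuple length there are finitely many $q$-types. For each $k$, having treewidth at most $k$ is MSO-definable [CE12].

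In a directed graph, $x\leadsto y$ means that there is a path, possibly empty, from $x$ to $y$. The query Reach returns all such pairs. The graph $G-S$ results from $G$ by deleting the vertices in $S$.

## 3 The dynamic complexity setting

We use the setting of [SVZ15]. The domain $D$ is finite and fixed during a run, and the input database is initially empty. A *modification* inserts or deletes one input tuple.

A *DynFO-program* has a first-order initialization formula for each auxiliary relation. For each auxiliary relation and each kind of modification it also has a first-order update formula. This formula defines the new relation from the old state and the modified tuple. The program *maintains* a query if a designated auxiliary relation always equals the query result. A *built-in order* is a linear order on $D$ that all formulas may use and that never changes.

**Definition 3.1.** A program is *history independent* if, over each domain (with its order, if there is one), modification sequences that yield the same input database yield the same auxiliary relations.

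All our constructions have the same form. We specify finitely many *views*, that is, relations determined by the input and the (ordered) domain. Then we prove two statements.

- (V1) The views of the empty database are first-order definable.
- (V2) The views after a modification are first-order definable from the old input, its views and the modified tuple.

By induction on the modification sequence, the resulting program always stores exactly these views. It is thus history independent.

First-order definitions can be substituted into each other. An update may therefore use the new input and proceed in constantly many stages. Modifications that do not change the input are ignored.

## 4 Reachability on ordered databases

The query Rank reads a binary relation $E$ as a 0/1-matrix of some rank $r$ and returns the $r$ smallest elements of the domain.

**Theorem 4.1.** *The following queries are maintained by history independent DynFO-programs with a built-in order:*

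*(a) Reach, on arbitrary directed graphs;*

*(b) Rank, over the rationals and over every fixed prime field.*

We first treat a matrix over a single field (Subsection 4.1), and then provide arithmetic (Subsection 4.2). Subsection 4.3 combines many prime fields.

### 4.1 Echelon forms

Let $\mathbb F$ be a field and $J$ a finite ordered set. The *leading index* of a non-zero vector $v\in\mathbb F^J$ is the least $j$ with $v(j)\ne0$. The *pivots* of a subspace $U\subseteq\mathbb F^J$ are the leading indices of its non-zero vectors.

The space $U$ has a unique basis $(r_b)$, indexed by its pivots, in which $r_b$ has leading index $b$, has entry 1 there, and vanishes at all other pivots. Conversely, any basis of this shape is indexed by the pivots. Let $\mathrm{Ech}(U)$ be the $J\times J$-matrix whose row $b$ is $r_b$ if $b$ is a pivot, and zero otherwise. This matrix depends only on $U$.

A *shear* is a map $T(v)=v+c\,v(j)\,e_i$, where $i\neq j$ are indices, $c\in\mathbb F$, and $e_i$ is a unit vector.

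**Lemma 4.2.** *The matrix $\mathrm{Ech}(TU)$ is first-order definable from $\mathrm{Ech}(U)$, $i$, $j$, $c$, the order of $J$ and the field operations. The formula does not depend on $\mathbb F$ or $J$.*

*Proof.* The idea is to pass to the subspace that $T$ fixes and then to add back one vector.

If $r_b(j)=0$ for all pivots $b$, then $TU=U$. Otherwise let $b$ be the *largest* pivot with $r_b(j)\ne0$, and let $B$ be the set of the other pivots. For $a\in B$ let
$$r'_a=r_a-\frac{r_a(j)}{r_b(j)}\,r_b .$$
The coefficient of $r_b$ is non-zero only if $a<b$, and $r_b$ vanishes on $B$. Hence the $r'_a$ form the echelon basis of $U_0=\{v\in U\mid v(j)=0\}$.

As $T$ fixes $U_0$ pointwise, $TU$ is spanned by $U_0$ and $Tr_b=r_b+\gamma e_i$, where $\gamma=c\,r_b(j)$. Let
$$w=\begin{cases} r_b+\gamma e_i-\gamma r'_i&\text{if } i\in B,\\ r_b+\gamma e_i&\text{otherwise.}\end{cases}$$
Then $U_0$ and $w$ span $TU$, the vector $w$ vanishes on $B$, and $w(j)=r_b(j)\neq0$. In particular, $w$ has a leading index $d\notin B$. Let
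$$r''_d=w/w(d),\qquad r''_a=r'_a-r'_a(d)\,r''_d\quad(a\in B).$$
If $r'_a(d)\ne0$ then $a<d$, so $r''_a$ still has leading index $a$. Its entries on $B$ are unchanged and its entry at $d$ is zero. These vectors therefore form the echelon basis of $TU$.

The indices $b$ and $d$ are first-order definable. Given them, each new entry is obtained from boundedly many old entries by boundedly many field operations. ∎

To apply the lemma to a matrix $M\in\mathbb F^{D\times D}$, let $J=D\times\{0,1\}$, ordered such that $D\times\{0\}$ comes first. Define
$$U(M)=\{(Mx,x)\mid x\in\mathbb F^D\}.$$

**Lemma 4.3.**

*(a) Adding $c$ to the entry $M(a,b)$ transforms $U(M)$ by the shear with $i=(a,0)$ and $j=(b,1)$.*

*(b) The rank of $M$ is the number of pivots of $U(M)$ in $D\times\{0\}$.*

*(c) If $M$ is invertible, then $M^{-1}(s,t)$ is the entry of $\mathrm{Ech}(U(M))$ in row $(t,0)$ and column $(s,1)$.*

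*Proof.* Statement (a) is immediate.

For (b), project the echelon basis to $D\times\{0\}$. The vectors with a pivot there stay independent, and the others become zero. The projections span the column space of $M$.

For (c), all of $D\times\{0\}$ consists of pivots, so row $(t,0)$ is $(e_t,M^{-1}e_t)$. ∎

### 4.2 Numbers

Let $n=|D|$ and $m=|E|$. For $n\le42$ there are only finitely many ordered inputs. On these we define the query result directly and leave all other views empty.

So let $n\ge43$. We identify the triples over $D$, in lexicographic order, with the numbers $0,\dots,n^3-1$. These include $42m$, since $m\le n^2$. The *numerical views* are:

- the numbers $m$ and $42m$;
- the relation $\mathrm{Pos}(e,i)$, stating that $e$ is the $i$-th edge in lexicographic order;
- the relation $\mathrm{Bit}(i,j)$, stating that $i\le42m$ and that bit $j$ of $i$ is 1.

**Lemma 4.4.** *The numerical views satisfy (V1) and (V2).*

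*Proof.* Statement (V1) is clear. Successor and predecessor of numbers are definable from the order, so $m$ and $42m$ can be updated.

When an edge is inserted or deleted, the positions of all later edges shift by one. An inserted edge gets the position after that of the largest smaller edge, or position 1 if there is none.

On a deletion, Bit is restricted to the smaller range. On an insertion it is extended 42 times by one number. Here we use that bit $j$ of $i+1$ differs from bit $j$ of $i$ exactly if all lower bits of $i$ are 1. ∎

On an initial segment of the numbers, the order and Bit define addition and multiplication in first-order logic. This also holds for numbers represented by pairs from the segment [Imm99, Sch05]. Hence primality is first-order definable up to $42m$, and so are the operations of $\mathbb F_p$, uniformly for all primes $p\le42m$.

### 4.3 Combining the primes

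For $F\subseteq E$, let $A(F)$ be the adjacency matrix of $F$ without its loops. Let $\Delta(F)$ be the diagonal matrix of the row sums of $A(F)$, and let
$$M(F)=I+\Delta(F)-A(F).$$
Adding or removing an edge changes at most two entries of $M(F)$.

**Lemma 4.5.** *The matrix $M=M(E)$ is invertible over $\mathbb Q$, and $M^{-1}(s,t)\neq0$ if and only if $s\leadsto t$. All minors of $M$ have absolute value at most $3^m$.*

*Proof.* The matrix $P=(I+\Delta)^{-1}A$ is non-negative, and its row sums are smaller than 1. Thus
$$M^{-1}=\Big(\sum_{j\ge0}P^j\Big)(I+\Delta)^{-1}.$$
The entry $(s,t)$ of this matrix is positive if $s\leadsto t$, and zero otherwise.

If a vertex has $d$ outgoing non-loop edges, the absolute values in its row sum to $1+2d\le3^d$. A minor is bounded by the product of these sums over its rows. ∎

We would like to store $\mathrm{Ech}(U(M(E)))$ modulo all primes up to a multiple of $m$. The difficulty is that new primes appear as $m$ grows, and their echelon forms cannot be computed in one step. A program with history can compute them in the background. We let large primes see only a part of the graph instead.

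For a prime $p\le42m$, define
$$k_p(m)=\min\big(m,\;2(m-\lceil p/42\rceil)\big),$$
and let $E_p$ consist of the first $k_p(m)$ edges of $E$ in lexicographic order. Call $p$ *complete* if $p\le42\lfloor m/2\rfloor$.

**Lemma 4.6.**

*(a) If an insertion brings $p$ into the range $p\le42m$, then $E_p=\emptyset$ afterwards.*

*(b) If $p$ is in the range before and after a modification, then $E_p$ changes by at most four edges.*

*(c) If $p$ is complete, then $E_p=E$.*

*(d) For $m\ge2$, the product of the complete primes exceeds $9^m$.*

*Proof.* In (a) we have $\lceil p/42\rceil=m$ for the new value of $m$.

For (b) it suffices, by symmetry, to consider an insertion. For $k=k_p(m)$, the set of the first $k$ edges loses at most one edge and gains at most one. In addition, $0\le k_p(m+1)-k_p(m)\le2$.

In (c) we have $\lceil p/42\rceil\le m/2$, so $k_p(m)=m$.

For (d), Rosser and Schoenfeld [RS62] proved that $\sum_{p\le x}\ln p>x(1-1/\ln x)$ for $x\ge41$. For such $x$, the product of the primes up to $x$ therefore exceeds $2^x$. Now $x=42\lfloor m/2\rfloor$ is at least 42 and at least $14m$. ∎

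*Proof (of Theorem 4.1).* (a) Besides the numerical views we store, for every prime $p\le42m$, the matrix
$$R_p=\mathrm{Ech}\big(U(M(E_p)\bmod p)\big).$$
All these matrices together are encoded by one relation, which consists of the tuples (prime, row, column, entry). It is determined by the ordered input, and it is empty initially.

For (V2), first update the numerical views. Primes that leave the range are dropped. For a prime that enters the range, $M(E_p)=I$ by Lemma 4.6(a). The non-zero rows of $R_p$ are then $(e_t,e_t)$, for $t\in D$.

For every other prime $p$, the old and the new set $E_p$ are first-order definable from $p$ and the old and new numerical views. By Lemma 4.6(b), they differ in at most four edges, which a formula can list. By Lemma 4.3(a), the subspace changes by at most eight shears. Applying Lemma 4.2 at most eight times, with $p$ as a parameter, defines the new $R_p$.

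It remains to define the query result. For $m\le1$ this is trivial. For $m\ge2$ we claim that $s\leadsto t$ if and only if there is a complete prime $p$ such that $M=M(E)$ is invertible modulo $p$ and entry $(s,t)$ of its inverse modulo $p$ is non-zero.

Indeed, this condition says that $p$ does not divide the integer
$$z=\det(M)\cdot\operatorname{adj}(M)(s,t).$$
By Lemma 4.5, we have $|z|\le9^m$, and $z\ne0$ if and only if $s\leadsto t$. The claim follows with Lemma 4.6(d).

By Lemmas 4.3(b,c) and 4.6(c), the condition is first-order expressible from the matrices $R_p$. In particular, $M$ is invertible modulo $p$ if and only if all indices in $D\times\{0\}$ are pivots.

(b) For the rationals we use the same construction, with the 0/1-matrix of $E_p$ in place of $M(E_p)$. A prime that enters the range starts with the rows $(0,e_t)$.

For each $p$ we also store the set of the $r_p$ smallest elements, where $r_p$ is the rank of this matrix modulo $p$. In the proof of Lemma 4.2, a shear either leaves the pivots unchanged or removes the definable pivot $b$ and adds the definable pivot $d$. By Lemma 4.3(b), this set can therefore be updated.

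The minors of a 0/1-matrix with $m$ ones have absolute value at most $2^m$, again by the row sum bound. For $m\ge2$, the rank over $\mathbb Q$ is thus the maximum of $r_p$ over the complete primes. The query result is the union of the corresponding sets. For $m\le1$ the rank is $m$.

Over a fixed prime field, one echelon form for all of $E$ and one such set suffice. ∎

**Corollary 4.7.** *With a built-in order, 2-satisfiability and all regular path queries have history independent DynFO-programs.*

*Proof.* Both are first-order definable from reachability in a graph on $D\times\{1,\dots,c\}$, for a constant $c$. This graph is the implication graph or the product with an automaton, respectively. It is first-order definable from the input, and one modification changes boundedly many of its edges. We maintain the views of Theorem 4.1(a) for it. ∎

### 4.4 A consequence for static analysis

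Without built-in relations, history independence is decidable for DynFO-programs with unary input relations [SVZ15]. The arithmetic of Subsection 4.2 shows that this does not extend to ordered domains.

**Proposition 4.8.** *For DynFO-programs with a built-in order and one unary input relation $V$, the following problems are undecidable:*

*(a) whether the query result is always empty, even if the program is promised to be history independent;*

*(b) whether the program is history independent.*

*Proof.* Solvability of polynomial equations $f(\bar x)=g(\bar x)$ with coefficients and variables in $\mathbb N$ is undecidable [Mat93]. As in Lemma 4.4, a history independent program maintains the first $|V|$ elements of the domain and Bit on them. Its query bit states that $V\neq\emptyset$ and that the equation has a solution for which all intermediate values are below $|V|$. This bit can become true if and only if the equation is solvable, which proves (a).

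For (b) we add, following [SVZ15], a bit recording whether the query bit has ever been true. If the equation is unsolvable, the program remains history independent. Otherwise, inserting enough elements and deleting them again leads to the empty database with this bit set. ∎

## 5 Reachability without an order

The programs of Section 4 use the order to choose pivots and to represent numbers. We next show that neither is needed if the strong components have small separators.

Call a directed graph $G$ *$k$-separable* if for every vertex set $F$ there is a set $Z$ of at most $k$ vertices such that each strong component of $G-Z$ contains at most $|F|/2$ vertices of $F$. Acyclic graphs are 1-separable.

Graphs of directed treewidth at most $w$ are $(w+1)$-separable. Indeed, suppose that some $F$ has no such $Z$. Mapping each $Z$ with $|Z|\le w+1$ to the strong component of $G-Z$ that contains most of $F$ gives a haven of order $w+2$. Such a haven forces directed treewidth at least $w+1$ [JRST01].

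In the following theorem, correctness and history independence refer to modification sequences along which the graph stays $k$-separable.

**Theorem 5.1.** *For every $k\ge1$, Reach on $k$-separable graphs is maintained by a history independent DynFO-program without built-in relations. In particular, this holds for graphs of bounded directed treewidth.*

The following lemma extends the argument for deletions in acyclic graphs from [DS95]. It shows that deletions in different strong components can be handled separately.

**Lemma 5.2.** *Let $H$ be a directed graph and $F$ a vertex set of bounded size. Reachability in $H-F$ is first-order definable from $H$, the vertices of $F$, reachability in $H$, and reachability in the graphs $H-(F\cap K)$ for the strong components $K$ of $H$.*

*Proof.* We write $\leadsto$ for reachability in $H$. Call a pair $(x,y)$ of vertices outside $F$ *safe* if one of the following holds.

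1. $x\leadsto y$, and no $f\in F$ satisfies $x\leadsto f\leadsto y$.
2. $x$ and $y$ lie in the same strong component $K$, and $x$ reaches $y$ in $H-(F\cap K)$.

Safety is first-order definable from the given relations. Every safe pair is connected by a path in $H-F$. In case 2 this holds because paths between vertices of $K$ stay in $K$.

Conversely, consider a path in $H-F$. The *signature* of a vertex $z$ is the pair of sets $\{f\in F\mid f\leadsto z\}$ and $\{f\in F\mid z\leadsto f\}$. Along the path the first set grows and the second shrinks. So the path splits into at most $2|F|+1$ segments of constant signature.

Let a segment lead from $x$ to $y$. If condition 1 fails, then $x\leadsto f\leadsto y$ for some $f\in F$. As the signatures agree, also $f\leadsto x$ and $y\leadsto f$. Thus $x$ and $y$ lie in one strong component, and the segment witnesses condition 2.

Reachability in $H-F$ is therefore witnessed by at most $2|F|+1$ safe pairs, linked by edges. ∎

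*Proof (of Theorem 5.1).* The views are the reachability relations of $G-S$, for all sets $S$ of at most $2k$ vertices. The set $S$ is given by additional arguments. The case $S=\emptyset$ is the query result, and (V1) is clear.

For (V2), let $G'$ result from $G$ by modifying an edge $(u,v)$. Fix $S$ and let $F=S\cup\{u\}$, so that $|F|\le2k+1$.

The update formula existentially quantifies a set $Z$ of at most $k$ vertices such that each strong component $K$ of $H=G-Z$ contains at most $k$ vertices of $F$. Such a set exists since $G$ is $k$-separable. The condition can be checked with the view for $Z$.

Each set $Z\cup(F\cap K)$ has size at most $2k$. Hence the old views provide all relations needed in Lemma 5.2, and reachability in $G-(Z\cup F)$ is first-order definable.

Since $u\in F$, this graph equals $G'-(Z\cup F)$. A simple path in $G'-S$ contains at most $k+1$ vertices of $Z\cup\{u\}$, and its other parts run in $G'-(Z\cup F)$. Reachability in $G'-S$ is thus first-order definable, and every admissible choice of $Z$ gives the same result. ∎

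## 6 Monadic second-order queries

On structures of bounded treewidth, the idea of storing all small separators extends to all MSO queries. Here the program may also run on inputs outside the class.

**Theorem 6.1.** *For every $k$ and every MSO formula $\varphi(\bar x)$, the query "the input has treewidth at most $k$ and satisfies $\varphi(\bar x)$" is maintained by a history independent DynFO-program without built-in relations. Its auxiliary relations are MSO-definable from the input.*

For a set $C$ of elements of a structure $\mathcal A$, let $\mathcal A\langle C\rangle$ be the structure with domain $C\cup N(C)$ that contains exactly the tuples of $\mathcal A$ with an entry in $C$. Let $s=2k+2$.

We need two known tools. The first is the composition theorem for MSO with unboundedly many parts; see [Mak04, EGT16].

**Lemma 6.2.** *For every schema and all $q$ and $c$ there is a number $t$ with the following property. Let $\bar y$ be a tuple of at most $c$ distinct elements of a structure $\mathcal B$. The $q$-type of $(\mathcal B,\bar y)$ is determined by*

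- *the atomic type of $\bar y$, and*
- *for each subtuple $\bar b$ of $\bar y$ and each $q$-type $\theta$, the number, counted up to $t$, of components $C$ of $\mathcal B-\bar y$ such that $N(C)=\bar b$ and $(\mathcal B\langle C\rangle,\bar b)$ has type $\theta$.*

The second is the closure argument behind protrusion decompositions [FLMS12].

**Lemma 6.3.** *Let $G$ be an undirected graph of treewidth at most $k$, and let $X$ be a vertex set. There is a set $Y\supseteq X$ with $|Y|\le s|X|$ such that each component of $G-Y$ has at most $s$ neighbours.*

*Proof.* In a rooted tree decomposition of width at most $k$, mark for each vertex of $X$ one node whose bag contains it. Close the set of marked nodes under least common ancestors. At most $2|X|$ nodes are then marked. Let $Y$ be the union of their bags.

Each component of the tree without the marked nodes is adjacent to at most two marked nodes, one above it and one below it. The bags that meet a component $C$ of $G-Y$ all lie in one such tree component. Every neighbour of $C$ occurs in one of these bags and also in a marked bag. It therefore occurs in one of the at most two adjacent marked bags. ∎

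*Proof (of Theorem 6.1).* Choose $q$ large enough that $q$-types determine the truth of $\varphi$, whether the treewidth is at most $k$, and whether the structure is connected after removing its distinguished elements.

**The views.** A *piece* of $\mathcal A$ is a non-empty connected set $C$ such that $|N(C)|\le s$ and $\mathcal A\langle C\rangle$ has treewidth at most $k$. For each $j\le s$ and each $q$-type $\theta$ with $j$ distinguished elements, we store a relation $P_\theta(\bar a,x,y)$. It holds if there is a piece $C$ such that

- $x,y\in C$,
- $\bar a$ lists $N(C)$ without repetition, and
- $(\mathcal A\langle C\rangle,\bar a)$ has type $\theta$.

This piece is unique, since it is the component of $\mathcal A-\bar a$ that contains $x$. The relations $P_\theta$ are MSO-definable. In the empty database the pieces are the singletons, so (V1) holds.

**The update formula.** Let $\mathcal A'$ result from $\mathcal A$ by modifying a tuple whose entries form the set $W$. Let $r$ be the maximal input arity.

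A set that is disjoint from $W$ meets the same tuples in both structures. It is therefore a piece of $\mathcal A$ if and only if it is a piece of $\mathcal A'$, and then it has the same neighbours and type in both. We call such pieces *stable*. The old views describe them.

To define the new $P_\theta(\bar a,x,y)$, the formula existentially quantifies a non-empty set $Z$, disjoint from $\bar a$, of at most $s(s+r+1)$ elements. Let $Y=Z\cup\bar a$. Let $\mathcal C$ be the family of stable pieces $C'$ with
$$C'\cap Y=\emptyset,\qquad N(C')\subseteq Y,\qquad N(C')\cap Z\ne\emptyset,$$
and let $C=Z\cup\bigcup\mathcal C$.

Two elements $z,z'$ lie in a common member of $\mathcal C$ with neighbours $\bar b$ and type $\theta'$ if and only if the following conditions hold:

- $\bar b\subseteq Y$ and $\bar b$ meets $Z$;
- $P_{\theta'}(\bar b,z,z')$ holds in the old state;
- no $w\in W\cup Y$ satisfies $P_{\theta'}(\bar b,z,w)$ in the old state.

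So $C$ is first-order definable, and a formula can count the members of $\mathcal C$ with given neighbours and type up to any fixed threshold.

The formula checks that $x,y\in C$ and that $\bar a$ lists $N(C)$ in $\mathcal A'$ without repetition. Suppose this holds, and let $\mathcal B=\mathcal A'\langle C\rangle$. The members of $\mathcal C$ are exactly the components of $\mathcal B-Y$, and $\mathcal B\langle C'\rangle=\mathcal A'\langle C'\rangle$ for each of them. The tuples of $\mathcal B$ within $Y$ are those tuples of $\mathcal A'$ within $Y$ that meet $Z$.

By Lemma 6.2, a finite case distinction now yields the $q$-type of $(\mathcal B,\bar a)$. The formula accepts if this type is $\theta$, and if $\theta$ implies that $C$ is connected and that $\mathcal B$ has treewidth at most $k$.

**Correctness.** If the formula accepts, then $C$ is a piece of $\mathcal A'$ that witnesses $P_\theta(\bar a,x,y)$.

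Conversely, let $C^*$ be a piece of $\mathcal A'$ that witnesses $P_\theta(\bar a,x,y)$. Apply Lemma 6.3 to the Gaifman graph of $\mathcal A'\langle C^*\rangle$ and the set
$$X=\bar a\cup\{x\}\cup(W\cap C^*).$$
This gives a set $Y$ of size at most $s(s+r+1)$. Let $Z=Y\setminus\bar a$, so that $x\in Z\subseteq C^*$.

Consider a component $C'$ of $C^*\setminus Z$. It avoids $W$ and has at most $s$ neighbours, all in $Y$. The structure $\mathcal A'\langle C'\rangle$ is contained in $\mathcal A'\langle C^*\rangle$ and so has treewidth at most $k$. Thus $C'$ is a stable piece. It has a neighbour in $Z$, because $C^*$ is connected. Hence $C'\in\mathcal C$.

Every member of $\mathcal C$ is connected, avoids $\bar a$ and is adjacent to $Z$. It is therefore contained in $C^*$. Altogether $C=C^*$ for this choice of $Z$, and the formula accepts. This proves (V2).

**The query result.** Given $\bar x$, a formula quantifies a set $Y\supseteq\bar x$ of at most $s|\bar x|$ elements. It checks that every element outside $Y$ lies in a piece that avoids $Y$ and has all its neighbours in $Y$. If the input has treewidth at most $k$, such a set exists by Lemma 6.3. For a sentence, $Y$ is empty.

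For any such set, these pieces are the components of the input without $Y$. Lemma 6.2 then yields the $q$-type of the input with $\bar x$. The formula accepts if this type implies $\varphi(\bar x)$ and treewidth at most $k$. ∎

Since the views are MSO-definable, this program can also start from an arbitrary unordered database, with an MSO initialization.

## 7 Conclusion

Directed reachability and matrix rank do not need history once the domain is ordered. MSO queries on bounded treewidth need neither history nor an order. In each case, finitely many views can be maintained from each other in the relational algebra. For lower bounds, this means that history independence is no obstacle to reachability on ordered graphs.

The main remaining question is whether reachability in arbitrary directed graphs has a history independent program without an order. An order cannot always be dropped. Equal cardinality of two sets has no such program [DS97], although on ordered domains it amounts to comparing the ranks of two diagonal matrices. By Theorems 4.1 and 5.1, a negative answer for reachability would have to use both the absence of an order and graphs of unbounded directed treewidth.

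A second question is whether, on ordered domains, every query in DynFO has a history independent program.
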